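\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Models}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title{Strict models of derived stacks over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

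\begin{abstract}
Over any commutative ring, classical algebraic stacks equipped with quasi-coherent simplicial algebras are compared with derived algebraic stacks. For quasi-compact schemes with affine diagonal, inverting the weak equivalences gives exactly the infinity category of derived schemes of the same kind. The same is proved for Artin stacks that are truncated, and for those that have finite cohomological dimension or are noetherian with no additive group in a stabilizer of positive characteristic. The condition on stabilizers is shown to be necessary. As a consequence, the theorem of Borisov, Katzarkov and Sheshmani on dg manifolds is strengthened and extended to every noetherian ground ring.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We want to know which derived stacks can be written down as one classical stack carrying one sheaf of algebras, when nothing is assumed about the characteristic.

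The prototypes of such descriptions are the dg schemes and dg manifolds of Ciocan-Fontanine and Kapranov \cite{CFK}. Borisov, Katzarkov and Sheshmani \cite{BKS} studied dg manifolds with smooth quasi-projective ambient schemes over a field of characteristic $0$. They proved that these form a homotopy site with the same stacks, in the sense of \cite{HAG2}, as the dg algebras almost of finite type, and that each dg manifold represents a derived scheme. This leaves three questions. Which derived objects are represented? Are the mapping spaces correct beyond the affine case? What happens over other rings?

Full faithfulness for dg schemes was conjectured in \cite[Conj.~4.1.6]{TV}. Later accounts are sceptical \cite{To09,EP}, one reason being that local ambient schemes need not glue. Quasi-projective ambient schemes certainly do not suffice, even for projective truncations \cite{An}. There is a full comparison for $C^\infty$ dg manifolds \cite{Ca}, and there are presentations of algebraic derived stacks by simplicial diagrams of derived affine schemes \cite{Pr}.

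We work over an arbitrary commutative ring $k$, so dg algebras are replaced by simplicial ones. Call an algebraic stack \emph{geometric} if it is quasi-compact with affine diagonal. A \emph{strict stack} is a classical geometric stack $P$ with a quasi-coherent simplicial algebra $A$ such that $A_0=\cO_P$. Its \emph{realization} is a derived closed substack of $P$.

A geometric derived stack is \emph{well stabilized} if none of its stabilizers of positive characteristic contains $\Ga$. It is \emph{admissible} if its truncation has finite cohomological dimension, or is noetherian and well stabilized. Among geometric stacks this includes all schemes and algebraic spaces, all stacks over $\QQ$, and all stacks with noetherian truncation and finite stabilizers, however wild.

\begin{thm}[Thm.~\ref{Main}]
Realization identifies the $\infty$-category of admissible derived stacks with the localization, at the weak equivalences, of the category of strict stacks having admissible realization. The same holds for truncated derived stacks. Strict schemes localize to the $\infty$-category of all geometric derived schemes.
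\end{thm}

It is natural to hope that every geometric derived stack has a strict model. This is false, and our condition on stabilizers is exactly the right one.

\begin{thm}[Thm.~\ref{Sharp}]
Let $Z$ be a classical noetherian geometric stack. Every geometric derived stack with truncation $Z$ is the realization of a strict stack if and only if $Z$ is well stabilized.
\end{thm}

The same condition was isolated by Hall, Neeman and Rydh \cite{HNR} in their study of unbounded derived categories, and their negative results suggested ours. Returning to the setting of \cite{BKS}, we obtain the following.

\begin{thm}[Thms.~\ref{Manifolds}, \ref{Stacks}]
Over any noetherian ring, strict manifolds localize to the $\infty$-category of quasi-projective derived schemes. Stacks on strict manifolds are the same as stacks on simplicial algebras almost of finite type.
\end{thm}

In characteristic $0$ the proofs also apply to dg algebras, and the last theorem then contains the main theorem of \cite{BKS} (Remarks \ref{DG} and \ref{SameWE}).

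\smallskip

The proof has three steps. First we show that the affinization of a sufficiently long join of a suitable cover $V\to X$ has a section. This is a multiplicative form of descendability, whose linear form is due to Mathew \cite{Ma} and, for stacks, to Hall \cite{Ha22}. Next we push out repeatedly along embeddings of covers into classical stacks. The section turns these local embeddings into a global one (Thm.~\ref{Embedding}). The pushouts are derived versions of those in \cite[App.~A]{Ha12} and \cite{AHHR}. Finally, such sections exhibit $\cO_X$ as a retract of a finite homotopy limit of algebras that can be rectified. Doing this for diagrams verifies a form of Hinich's criterion for localizations \cite{Hi}.

Some condition on the diagonal is needed (Remark \ref{Elliptic}). We do not decide whether a quasi-affine diagonal is enough, or whether $Z$ has to be noetherian in Theorem \ref{Sharp}.

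\subsection*{Notation and conventions}

Gradings are homological. Derived stacks are \'etale sheaves of spaces on simplicial commutative $k$-algebras, and operations on them and on their modules are derived. A \textbf{sheaf} on an algebraic stack is a discrete quasi-coherent module. For an affine morphism $V\to X$ we also write $\cO_V$ for the direct image of the structure sheaf.

An \textbf{atlas} is a smooth surjection from an affine derived scheme. A derived stack is \textbf{geometric} if it has affine diagonal and an atlas. It is \textbf{truncated} if $\pi_i\cO_X=0$ for $i\gg0$, and \textbf{classical} if this holds for $i>0$. Points, residual gerbes $\cG_x$, stabilizers and the (quasi-coherent) cohomological dimension of $X$ are those of its truncation $t_0X$. Stabilizers are taken over algebraically closed fields.

An affine algebraic group $G$ contains no $\Ga$ if and only if $G^0_{\rm red}$ is a torus. It is \textbf{nice} if $G^0$ is of multiplicative type and the order of $G/G^0$ is invertible in the field. We use the following results on classical stacks.

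\begin{itemize}
\item[(R)] A quasi-compact quasi-separated algebraic stack is affine over an algebraic stack of finite presentation over $\ZZ$. Every sheaf on it is a directed colimit of finitely presented ones \cite[Thm.~A, Cor.~B]{Ry}.
\item[(HR)] A geometric stack has finite cohomological dimension if it is defined over $\QQ$, or has nice stabilizers, or is noetherian with nice stabilizers in positive characteristic. Conversely, finite cohomological dimension forces the stabilizers of positive characteristic to be nice. In a noetherian geometric stack the locus of nice stabilizers is constructible \cite[Thm.~C, \S\S1--2]{HR}.
\end{itemize}

\section{Strict stacks}

\begin{definition}
A \textbf{strict algebra} on a classical stack $P$ is a simplicial object $A$ in quasi-coherent commutative $\cO_P$-algebras. It defines a connective derived $\cO_P$-algebra $|A|$.

A \textbf{strict stack} is a pair $Y=(P,A)$, where the \textbf{ambient stack} $P$ is classical and geometric, and $A$ is a strict algebra with $A_0=\cO_P$. It is a \textbf{strict scheme} if $P$ is a scheme. A morphism $(P,A)\to(Q,B)$ consists of $g\colon P\to Q$ and a map of strict algebras $g^*B\to A$, with the ordinary pullback. Together with the compatible $2$-isomorphisms these form a $(2,1)$-category.

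The \textbf{realization} of $Y$ is $|Y|=\Spec_P|A|$. It is the limit of the cosimplicial stack $\Spec_PA_n$, so it is functorial. A morphism is a \textbf{weak equivalence} if its realization is an equivalence.
\end{definition}

Weak equivalences are the maps inducing isomorphisms on truncations and homotopy sheaves, as in \cite{CFK}. Any strict algebra $A$ on a geometric $P$ gives a strict stack $(\Spec_PA_0,A)$ with realization $\Spec_P|A|$.

\begin{definition}
A geometric stack $X$ is \textbf{well stabilized} if no stabilizer of positive characteristic contains $\Ga$. It is \textbf{admissible} if it has finite cohomological dimension, or if it is well stabilized and $t_0X$ is noetherian.
\end{definition}

By (HR), every admissible stack is well stabilized.

\begin{lemma}\label{Invert}
If $X$ is well stabilized and $t_0X$ is noetherian, then $X[1/m]$ has finite cohomological dimension for some integer $m\geq1$.
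\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of points of positive characteristic whose stabilizer is not nice. Suppose that a generic point $\eta$ of $\overline\Sigma$ has characteristic $0$. Its stabilizer is either nice or contains $\Ga$. Either property spreads to a dense open subset of $\overline{\{\eta\}}$. Such a subset meets $\Sigma$, which is impossible in both cases. So $\Sigma$ lies over finitely many primes, and (HR) applies after inverting them.
\end{proof}

Near a wild stabilizer the role of affine schemes will be played by the following stacks.

\begin{definition}
A vector bundle $E$ is \textbf{projective} if $\Ext^i(E,M)=0$ for all sheaves $M$ and all $i>0$. A derived stack $V$ is a \textbf{chart} if for some $n\geq1$ there is an affine morphism $V\to B\GL_{n,\ZZ}$ that classifies a projective bundle $E$.
\end{definition}

\begin{remark}\label{Charts}
Affine derived schemes are charts, and so is anything affine over a chart. Finite disjoint unions of charts are charts: ranks can be equalized by passing to $E^{\oplus r}$, because $B\GL_n\to B\GL_{nr}$ classifies actions of the algebra of $r\times r$ matrices and is therefore affine. A geometric stack $V$ is a chart if $t_0V$ is, since the obstructions to extending $E$ along the Postnikov tower lie in $\Ext^{i+2}(E,E\otimes\pi_i\cO_V)=0$.

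Every sheaf on $B\GL_{n,\ZZ}$ is a quotient of a sum of vector bundles. As $E\otimes E^\vee\to\cO$ is onto, these can be taken of the form $E\otimes F$, and then they become projective on $V$. So projective bundles generate the sheaves on a chart. For a projective bundle $G$ the functor $\RHom(G,-)$ is $t$-exact, by left completeness, and hence preserves sums.
\end{remark}

Let $(U_i)$ be a diagram of classical stacks indexed by a finite poset, with maps $u\colon U_i\to U_j$ for $i\leq j$. A \textbf{system} of algebras on it consists of algebras $A_i$ on $U_i$ and compatible maps $u^*A_j\to A_i$. We use ordinary, strict and connective derived systems, the last being homotopy coherent.

\begin{lemma}\label{Rectify}
Suppose that all $U_i$ are charts. Let $B$ be a strict system and $|B|\to\mathcal C$ a map of derived systems. Then this map is the realization of a map $B\to C$ of strict systems.
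\end{lemma}
\begin{proof}
Consider the functors $\cA\mapsto\Map(G,\cA_j)$ on derived systems, where $G$ is a projective bundle on $U_j$. By Remark \ref{Charts} they preserve sifted colimits and are jointly conservative. Such a functor is corepresented by the system equal to $\Sym(G|_{U_i})$ for $i\leq j$ and to $\cO$ elsewhere. These systems and their finite coproducts are discrete. Hence derived and ordinary systems are the models of one algebraic theory, in spaces and in sets respectively. It follows that strict systems form a model category presenting derived systems \cite[5.5.8.22, 5.5.9.3]{HTT}.

Choose a cofibrant replacement $B^c\to B$ and represent the given map by a relative cell complex $B^c\to C'$. This map is flat in each simplicial degree, so $C=B\otimes_{B^c}C'$ is weakly equivalent to $C'$.
\end{proof}

To find charts we use the following case of the local structure theorem of Alper, Hall, Halpern-Leistner and Rydh (\cite[Thm.~5.8, Ex.~5.5]{AHHR}, with the refinements in \S5 there).

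\begin{itemize}
\item[(LS)] Let $y$ be a point of positive characteristic of a classical geometric stack $Q$, let $\TT$ be a split torus and $\kappa$ a field. Every representable syntomic morphism $B\TT_\kappa\to\cG_y$ is the base change of an affine syntomic morphism $[\Spec R/\TT]\to Q$.
\end{itemize}

\begin{proposition}\label{Local}
Let $y$ be a point of positive characteristic of a geometric derived stack $Q$, whose stabilizer contains no $\Ga$. There is an affine \'etale morphism $H\to Q$ from a chart, to which $\cG_y\to Q$ lifts.
\end{proposition}
\begin{proof}
\'Etale morphisms extend uniquely from $t_0Q$ to $Q$, so by Remark \ref{Charts} we may assume that $Q$ is classical. Over a finite extension $\kappa$ of the residue field, $\cG_y$ becomes $BG$, where $G$ contains a split torus $\TT$ with $G/\TT$ finite. Homogeneous spaces are local complete intersections, so $B\TT_\kappa\to\cG_y$ is finite and syntomic. Let $W\to Q$ be given by (LS).

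Let $H\to Q$ classify the open subspaces of $W/Q$ that are finite over the base. It is representable and \'etale \cite[Tag 04QH]{SP}, and it is separated because $W\to Q$ is flat and finitely presented. The whole fibre over $\cG_y$ gives a lift $\cG_y\to H$. The universal subspace $q\colon F\to H$ is finite locally free, and has a single point $w$ over the image of $\cG_y$. Shrink $H$ so that it is quasi-compact and $q$ has constant degree.

The map $F\to W$ is quasi-affine by Zariski's main theorem. So $F$ is open in a stack $[\Spec R'/\TT]$ affine over $W$. Choose a homogeneous $s\in R'$ that vanishes on the complement of $F$ but not at $w$, and shrink $H$ to the locus where the norm of $s$ is invertible. Now $F$ is affine over $W$, hence over $Q$ and over $B\TT$. An algebraic space with a finite locally free affine cover is affine. Therefore $H\to Q$ is affine.

Let $L=\cO\oplus L_1\oplus\dots\oplus L_r$, where the $L_i$ are the line bundles on $F$ given by a basis of characters of $\TT$. Put $E=q_*L$, of rank $n$. Then $\RHom(E,M)=\RHom(L,q^!M)$, the functor $q^!$ is exact, and $F$ has cohomological dimension $0$. So $E$ is projective.

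The surjection $q^*E\to L$ splits. Hence $q^*E$ is classified by a composite of affine morphisms
\[F\longrightarrow B(\mathbb G_m^{r+1}\times\GL_{n-r-1})\longrightarrow B\GL_n.\]
Thus the frame bundle of $E$ has a finite locally free affine cover, and it remains to see that it is an algebraic space. Take an automorphism of a point of $H$, with values in any scheme, that acts trivially on $E$. It acts trivially on $q_*\cO$, so after base change along $q$ it comes from an automorphism of a point of $F$. The latter acts trivially on $L$, and so it is the identity, because $F\to B\TT$ is representable.
\end{proof}

\section{Sections of joins}

For stacks $Z,V$ over $X$, the \textbf{join} $Z*V$ is the pushout of $Z\leftarrow Z\times_XV\to V$ in stacks. Let $V\to X$ be affine, smooth and surjective, with fibre powers $V^S$. Put
\[T_N=\lim_{\emptyset\neq S\subseteq\{0,\dots,N\}}\cO_{V^S},\qquad J_N(V)=\Spec_X(\tau_{\geq0}T_N).\]
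Thus $J_N(V)$ is the colimit of the $V^S$ among stacks affine over $X$. It is functorial in $V$ and commutes with flat base change. Separating the subsets that contain $N+1$ from the others, we find a map
\begin{equation}\label{Rec}
J_N(V)*V\longrightarrow J_{N+1}(V),
\end{equation}
which is universal among maps to stacks affine over $X$.

The module $\cO_V/\cO_X$ is flat and locally countably presented. The total fibre of the cube $(\cO_X\to\cO_V)^{\otimes(N+1)}$ is the tensor power of the fibre. Hence
\begin{equation}\label{Cofibre}
T_N/\cO_X\simeq F[-N],\qquad F=(\cO_V/\cO_X)^{\otimes(N+1)}.
\end{equation}

\begin{proposition}\label{Section}
Let $X$ be geometric, and either truncated or of finite cohomological dimension. There is $N$ such that $J_N(V)\to X$ has a section for every affine smooth surjection $V\to X$.
\end{proposition}

We need two lemmas. The first is a calculation of the kind made in \cite{Ha22}.

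\begin{lemma}\label{Linear}
Let $Z$ be a classical geometric stack of cohomological dimension at most $d$, with an atlas $U$. Every sheaf $M$ is a retract of $\lim_S(M\otimes\cO_{U^S})$, where $\emptyset\ne S\subseteq\{0,\dots,d+1\}$.
\end{lemma}
\begin{proof}
By \eqref{Cofibre} it suffices to prove that $\Ext^{d+2}(F,\cO)=0$ for $F$ flat and locally countably presented. By Lazard's theorem $F|_U$ is a sequential colimit of finite free modules. Interleave this sequence with the directed system given by (R). This writes $F$ as a sequential colimit of finitely presented sheaves $F_n$, with each $F_n\to F_{n+1}$ factoring on $U$ through a finite free module.

The transition maps vanish on $\mathcal Ext^b(F_n,\cO)$ for $b>0$, and $\mathcal Hom(F_n,\cO)$ is quasi-coherent. By the local-to-global spectral sequence, the tower $\Ext^i(F_n,\cO)$ is pro-zero for $i>d$. The Milnor sequence finishes the proof.
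\end{proof}

The algebra $T_N$ is not connective. We regard it as a derived commutative algebra in the sense of \cite[\S4]{Ra}, that is, an algebra over the monad $\LSym$. The connective ones are the usual simplicial algebras. Limits and tensor products are computed on underlying modules. The theory commutes with base change, so it makes sense over a stack.

We also use algebras $A=\bigoplus_{w\geq0}A(w)$ with a weight grading, and call them \textbf{connected} if $A(0)=\cO$. Write $M\langle w\rangle$ for a module $M$ placed in weight $w$. The functor $\cot A=\mathbb L_{A/\cO}\otimes_A\cO$ on connected algebras preserves colimits, commutes with base change, and sends $\LSym(M\langle w\rangle)$ to $M\langle w\rangle$. A connected algebra concentrated in weights $0,1$ is a trivial square-zero extension $\cO\oplus M\langle1\rangle$. Let $\cot_w(M)$ be the weight $w$ part of $\cot(\cO\oplus M\langle1\rangle)$.

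The next estimate is modelled on the theory of affine stacks \cite{To06}. For trivial extensions, compare the computation of free partition Lie algebras in \cite{BM}.

\begin{lemma}\label{Estimate}
Let $A$ be a connected algebra over a prime field $\kappa$, with each $A(w)$ perfect. Let $N\geq1$ and suppose that $\overline A=\bigoplus_{w>0}A(w)$ lies in degrees $\leq-N$. Then $\cot A$ lies in degrees $\leq1-N$.
\end{lemma}
\begin{proof}
Put $H=\kappa\otimes_A\kappa$, so that $\cot H=(\cot A)[1]$. The bar filtration of $\overline H$ has layers $(\overline A[1])^{\otimes r}$, $r\geq1$. So each $H(w)$ is perfect and $\overline H$ lies in degrees $\leq1-N$. This reduces the lemma to $N=1$.

Now $H$ lies in degrees $\leq0$, and its connective cover is a map of algebras $\pi_0H\to H$. Since $H$ is a cogroup, $\pi_*H$ is a connected graded commutative Hopf algebra, and $\pi_0H$ is a Hopf subalgebra. By the theorems of Milnor--Moore and Hopf--Borel \cite[\S\S4, 7]{MM}, $\pi_*H$ is free over $\pi_0H$, and $\pi_0H$ is a tensor product of algebras $\kappa[x]$ and $\kappa[x]/(x^e)$. Hence $\cot(\pi_0H)$ lies in degrees $0,1$, and $A'=H\otimes_{\pi_0H}\kappa$ again satisfies the hypothesis with $N=1$. The cofibre sequence
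\[\cot(\pi_0H)\longrightarrow(\cot A)[1]\longrightarrow\cot A'\]
gives weight-preserving injections $\pi_i\cot A\to\pi_{i+1}\cot A'$ for $i\geq1$.

If $\overline A$ vanishes in weights $<w$, so does $\overline{A'}$, and $A'(w)=\tau_{\leq-1}(A(w)[1])$. As each weight is bounded, finitely many iterations of $A\mapsto A'$ make any given range of weights $1,\dots,w$ vanish. Then $\cot$ vanishes in that range too. The injections give $\pi_i\cot A=0$ for $i\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Section}]
If $\pi_i\cO_X=0$ for $i\geq N$, then $F[-N]$ lies in negative degrees, and $J_N(V)=X$ by \eqref{Cofibre}. So suppose that $X$ has cohomological dimension at most $d$. Take $N=d+4$ and $T=T_N$. We construct a map of $\cO_X$-algebras $T\to\cO_X$.

\emph{A cell structure on $T$.} Let $t$ have weight $1$, and consider the connected $\cO[t]$-algebra $R=T[t]\times_T\cO$. It has $R(w)=T$ for $w\geq1$, so
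\[R/(t-1)\simeq T,\qquad R/t\simeq\cO\oplus F[-N]\langle1\rangle.\]
Starting with $R_0=\cO[t]$, define algebras mapping to $R$ by
\[E_w=\fib\big(R_{w-1}(w)\to R(w)\big),\qquad R_w=R_{w-1}\otimes_{\LSym(E_w\langle w\rangle)}\cO.\]
This pushout changes nothing in weights $<w$, and in weight $w$ it takes the cofibre of $E_w\to R_{w-1}(w)$. So $R_w\to R$ is an equivalence in weights $\leq w$, and $R$ is the colimit of the $R_w$.

Setting $t=0$ and applying $\cot$ gives $E_w[1]\simeq\cot_w(F[-N])$. Setting $t=1$ builds $T$ from $\cO$ by successive pushouts along the maps $\LSym E_w\to\cO$. An augmentation extends over the $w$-th pushout if a certain map $E_w\to\cO_X$ is null. It is thus enough to prove that $\RHom(E_w,\cO_X)$ is $1$-connective. By the Postnikov tower of $\cO_X$, it is enough to prove this for $\RHom(E_w|_{t_0X},M)$, where $M$ is any sheaf on $t_0X$.

\emph{Vanishing of the obstructions.} Let $C=\cot_w(\ZZ^r[-N])$. By Lemma \ref{Estimate}, $C\otimes\QQ$ and all $C\otimes\mathbb F_p$ lie in degrees $\leq1-N$. For $i>1-N$ the group $\pi_iC$ is then both torsion and torsion free, hence zero. So $\RHom_\ZZ(C,M')$ is $(N-2)$-connective for every abelian group $M'$.

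On a classical affine scheme over $X$, the module $F$ is a sequential colimit of finite free modules. There $\cot_w(F[-N])$ is a sequential colimit of base changes of complexes $C$ as above. A sequential limit loses at most one degree of connectivity, and the shift in $E_w$ regains it. So $\RHom(E_w,M)$, computed on such an affine scheme, is $(N-2)$-connective.

By Lemma \ref{Linear}, the global $\RHom(E_w|_{t_0X},M)$ is a retract of a limit of such complexes over the non-empty subsets of $\{0,\dots,d+1\}$. Its connectivity is at least $N-2-(d+1)=1$.
\end{proof}

At the remaining points of an admissible stack we will extend sections by noetherian induction.

\begin{lemma}\label{Glue}
Let $X$ be geometric with noetherian truncation, $O\subset X$ open, and $x$ a generic point of the complement. Let $V\to X$ be affine and \'etale, and suppose that $\cG_x\to X$ lifts to $V$. If $Z\to X$ has a section over $O$, then $Z*V$ has a section over a strictly larger open substack.
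\end{lemma}
\begin{proof}
The lift spreads out to a section $\sigma$ of $V$ over an open neighbourhood $\Sigma$ of $x$ in the reduced complement of $O$. Put $O'=O\cup\Sigma$. The image of $\sigma$ is open in $V\times_X\Sigma$. Removing the rest of $V\times_X\Sigma$ from $V\times_XO'$, we get an \'etale map $W\to O'$ that is an isomorphism over $\Sigma$. By Nisnevich excision, $O'$ is the pushout of $O\leftarrow O\times_XW\to W$ in stacks. This span maps to $Z\leftarrow Z\times_XV\to V$.
\end{proof}

\section{Ambient stacks}

Until the end of the proof of Theorem \ref{Embedding} we regard all stacks as stacks over $\ZZ$.

We use \textbf{Milnor patching}. Let $A'=A\times_CD$ be a fibre product of simplicial rings, with $\pi_0D\to\pi_0C$ onto. Base change identifies connective $A'$-modules with triples of connective modules over $A,C,D$ that agree over $C$. The inverse is the fibre product \cite[\S16.2]{SAG}. The same follows for algebras.

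An algebra glued from smooth algebras is smooth. Indeed, it is a compact object, because finite limits of spaces commute with filtered colimits. Its perfect cotangent complex has all fibres in degree $0$, because $\Spec A\sqcup\Spec D\to\Spec A'$ is onto. Consequently open immersions, being the smooth monomorphisms, also glue.

\begin{definition}
Let $X$ be geometric, $U\to X$ an atlas, and $V\to X$ affine and smooth. An \textbf{extension} of $(V,U)$ consists of a closed immersion $V\to Q$ into a classical geometric stack flat over $\ZZ$, an atlas $Q'\to Q$, and an equivalence $Q'\times_QV\simeq U\times_XV$ over $V$.
\end{definition}

\begin{lemma}\label{Extension}
\begin{enumerate}
\item An extension exists if $V$ is a chart.
\item Let $X$ be a scheme and $V=U=\bigsqcup U_a$ a finite affine open cover. There is an extension with $Q'=\bigsqcup Q_a$, where $Q_a\subseteq Q$ is open and restricts to $U_a\times_XV$.
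\end{enumerate}
\end{lemma}
\begin{proof}
We need not make $Q'\to Q$ surjective, as $Q$ can be replaced by the open image.

(1) Consider $\cO_V$ as an algebra on $B\GL_n$. By Remark \ref{Charts}, $\pi_0\cO_V$ is a quotient of a sum $G$ of vector bundles that are projective on $V$. The quotient map lifts to $\cO_V$, and gives a closed immersion $V\to Q=\Spec_{B\GL_n}\Sym G$.

The derived scheme $D=U\times_XV$ is affine, so $E|_D$ is a summand of some $\cO^m$. The affine scheme $\mathrm{Id}$ of idempotent $m\times m$ matrices of rank $n$ is smooth over $B\GL_n$. So $Q_1=(Q\times_{B\GL_n}\mathrm{Id})\times\mathbb A^r$ is an affine scheme smooth over $Q$. For large $r$ we get a closed immersion $D\to V_1=Q_1\times_QV$ over $V$. Both sides are smooth over $V$, so $\mathbb L_{D/V_1}=\mathcal N[1]$ for a vector bundle $\mathcal N$. After replacing $Q_1$ by an affine \'etale neighbourhood of $D$, we can extend $\mathcal N$ to a bundle $\mathcal N_1$ on $Q_1$ \cite[Tag 07M5]{SP}.

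Let $I=\fib(\cO_{V_1}\to\cO_D)$. The maps $I\to\mathcal N$ and $\cO_{Q_1}\to\cO_{V_1}$ are onto on $\pi_0$. So we can lift $\mathcal N_1\to\mathcal N$ to $I$, and then lift $\mathcal N_1\to I\to\cO_{V_1}$ to $s\colon\mathcal N_1\to\cO_{Q_1}$. Let $Q_2$ be the derived zero locus of $s$. Then $D\to Q_2\times_QV$ is a finitely presented closed immersion with zero cotangent complex, hence also an open immersion. In particular $\mathbb L_{Q_2/Q}|_D$ is a vector bundle, and $Q_2\to Q$ is smooth near $D$. Take for $Q'$ a principal open neighbourhood of $D$ in $Q_2$ that lies in the smooth locus and misses the rest of $Q_2\times_QV$.

(2) Write $V=\Spec A$. We need a torsion free discrete ring $R$ and a map $R\to A$ such that finitely many given affine opens of $V$ are preimages of affine opens of $\Spec R$. Adjoining variables then makes $R\to\pi_0A$ onto.

The given opens come from affine opens of a finitely generated subring $\ZZ[x]/(f_1,\dots,f_r)$ of $\pi_0A$. Let $K_n$ be the derived quotient of $\ZZ[x]$ by $f_1^n,\dots,f_r^n$. The inclusion of the subring lifts to $K_1\to A$. The $K_n$ are $r$-truncated, and the towers $(\pi_iK_n)_n$ are pro-zero for $i>0$ \cite[Tag 0921]{SP}. If $\pi_iK_{n'}\to\pi_iK_n$ is zero, then $\tau_{\leq i-1}K_{n'}\to\tau_{\leq i-1}K_n$ lifts to $\tau_{\leq i}K_n$, by naturality of Postnikov invariants. Composing $r$ such lifts gives $R_1=\pi_0K_n\to K_1$ for some $n$. This is a nilpotent thickening on $\pi_0$, so our opens come from affine opens of $\Spec R_1$.

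By primary decomposition, $R_1$ embeds in a finite product $\prod S_i$ of artinian local rings. Choose polynomial rings $P_i$ over $\ZZ$ mapping onto $S_i$, and put $R=R_1\times_{\prod S_i}\prod P_i$. It is a subring of $\prod P_i$, hence torsion free. An affine open of $\Spec R_1$ pulls back to the union of some of the $\Spec S_i$. Patching it with the corresponding $\Spec P_i$ gives the required affine open of $\Spec R$.
\end{proof}

\begin{proposition}\label{Pushout}
Given an extension, there are a geometric stack $X'$ and a closed immersion $X\to X'$ such that $V\to X'$ factors through $Q$. In the situation of Lemma \ref{Extension}(2), $X'$ is a scheme. If $X$ is classical and $V\to X$ is surjective, then $X'$ is classical and flat over $\ZZ$.
\end{proposition}
\begin{proof}
Let $U_\bullet$ and $Q_\bullet$ be the \v Cech nerves of the two atlases. Put $D_\bullet=U_\bullet\times_XV\simeq Q_\bullet\times_QV$. All their terms are affine. Define
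\[U'_n=\Spec\big(\cO(U_n)\times_{\cO(D_n)}\cO(Q_n)\big).\]
The simplicial maps $D_\bullet\to U_\bullet$ and $D_\bullet\to Q_\bullet$ are cartesian. By patching, so are $U_\bullet\to U'_\bullet$ and $Q_\bullet\to U'_\bullet$. The groupoid conditions and smoothness of the face maps for $U'_\bullet$ can be checked after base change to $U_0$ and $Q_0$, where they hold. Hence the quotient $X'$ of $U'_\bullet$ is geometric, with atlas $U'_0$. Passing to quotients gives maps $X\to X'\leftarrow Q$ that agree on $V$. The first is a closed immersion, because $U_0\to U'_0$ is one.

In the scheme case $U'_0=\bigsqcup U'_a$ with $U'_a\times_{X'}U'_a=U'_a$, so each $U'_a\to X'$ is an open immersion. Under the last hypothesis $\cO(U_0)\to\cO(D_0)$ is an injection of discrete rings. Then $\cO(U'_0)$ is a subring of the torsion free ring $\cO(Q')$.
\end{proof}

\begin{theorem}\label{Embedding}
Let $X$ be a geometric derived stack over $k$ that is admissible or truncated. There is a closed immersion $X\to P$ into a classical geometric stack flat over $k$. If $X$ is a scheme, $P$ can be taken to be a scheme.
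\end{theorem}
\begin{proof}
Starting with $X^0=X$, choose affine smooth maps $V^i\to X^i$ from charts, and let $X^i\to X^{i+1}$ be given by Lemma \ref{Extension} and Proposition \ref{Pushout}. Put
\[Z^i=X\times_{X^i}t_0X^i,\qquad W^i=X\times_{X^i}V^i.\]
A map from a classical stack to $X^{i+1}$ has a contractible space of lifts to $t_0X^{i+1}$. So $t_0X^i$ lifts, and so does $V^i$, since it maps through a classical stack. The two lifts agree on $t_0X^i\times_{X^i}V^i$, which is classical by flatness. Pulling back to $X$, we obtain maps over $X$
\begin{equation}\label{Step}
Z^i*W^i\longrightarrow Z^{i+1}.
\end{equation}
We claim that for suitable choices some $Z^i$ has a section.

Suppose that $X$ is truncated or has finite cohomological dimension. Take $N$ from Proposition \ref{Section}, and let $V^0,\dots,V^N$ be atlases (Zariski ones if $X$ is a scheme). Let $V$ be the product of $W^0,\dots,W^N$ over $X$. The $Z^i$ are affine over $X$, so \eqref{Rec} and \eqref{Step} inductively give maps $J_i(V)\to Z^{i+1}$. Hence $Z^{N+1}$ has a section.

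In the remaining case the same argument gives a section over the open substack $X[1/m]$ of Lemma \ref{Invert}. Suppose that $Z^i$ has a section over an open $O$ with $X[1/m]\subseteq O\neq X$. A generic point $x$ of the complement has positive characteristic, and has the same residual gerbe in $X^i$ as in $X$. Choose $V^i$ by Proposition \ref{Local} at $x$. By Lemma \ref{Glue} and \eqref{Step}, $Z^{i+1}$ has a section over a larger open substack. This process stops, because $t_0X$ is noetherian. The claim follows.

A section of $Z^i$ is a lift $X\to t_0X^i$, and it is a closed immersion. Apply Proposition \ref{Pushout} once more, to an atlas of $t_0X^i$ (again a Zariski one for schemes). This embeds $X$ in a classical $P_\ZZ$ flat over $\ZZ$. Take $P=P_\ZZ\times\Spec k$.
\end{proof}

\section{Comparison with derived stacks}

\begin{proposition}\label{Strictify}
Let $Y_j=(Q_j,B_j)$ be a diagram of strict stacks indexed by a non-empty finite poset, and let $X\to|Y_j|$ be a cone of affine morphisms. Assume one of the following.
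\begin{enumerate}
\item $X$ is truncated or has finite cohomological dimension.
\item $X$ is well stabilized with noetherian truncation, and the stabilizers of the $Q_j$ at the images of the points of $X$ of positive characteristic contain no $\Ga$.
\end{enumerate}
Then the map from the constant diagram $X$ to $|Y_\bullet|$ is the realization of a map of diagrams of strict stacks $Y'_\bullet\to Y_\bullet$, affine on ambient stacks.
\end{proposition}
\begin{proof}
\emph{Choice of covers.} We find affine smooth surjections $W_j\to Q_j$ from charts such that $J_N(V)$ has a section for some $N$, where $V$ is the product over $X$ of all $W_j\times_{Q_j}X$.

In case (1) any atlases will do, by Proposition \ref{Section}. In case (2), atlases give a section over $X[1/m]$. Suppose that we have a section over an open $O\supseteq X[1/m]$, and let $x$ be a generic point of the complement. Take $H_j\to Q_j$ from Proposition \ref{Local} at the image of $x$. The product $V'$ of the $H_j\times_{Q_j}X$ is affine and \'etale over $X$, and $\cG_x$ lifts to it. Replacing $W_j$ by $W_j\sqcup H_j$ replaces $V$ by some $V^+$ containing $V\sqcup V'$. By \eqref{Rec} there is a map $J_N(V)*V'\to J_{N+1}(V^+)$. So Lemma \ref{Glue} enlarges $O$, and we conclude by noetherian induction.

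Let $U_j$ be the product over $Q_j$ of the $W_l\times_{Q_l}Q_j$ for $l\geq j$. The maps $U_j\to Q_j$ are affine smooth surjections and are functorial in $j$. The fibre powers $U_j^S$ over $Q_j$ are affine over $W_j$, hence are charts. With $V_j=U_j\times_{Q_j}X$, we have compatible projections $V\to V_j$ over $X$.

\emph{A strict system with the required retract.} Let $\cA$ be the derived system on $(Q_j)$ formed by the direct images of $\cO_X$. Let $B$ be any strict system on $(Q_j)$ with a map $|B|\to\cA$. We construct $B\to B'$ and maps
\begin{equation}\label{Retract}
|B|\longrightarrow\cA\overset{\iota}{\longrightarrow}|B'|\overset{\rho}{\longrightarrow}\cA,\qquad\rho\iota\simeq\mathrm{id},
\end{equation}
such that the first two compose to the realization of $B\to B'$.

Consider the diagram $(j,S)\mapsto U_j^S$, where $\emptyset\neq S\subseteq\{0,\dots,N\}$. The ordinary pullback of $B$ to it is also the derived one, by flatness, and it maps to the derived system $(\cO_{V_j^S})$. Represent this map strictly by Lemma \ref{Rectify}, and push forward along the affine maps $U_j^S\to Q_j$, an exact operation. We get strict systems $C_S$ on $(Q_j)$ under $B$, functorial in $S$, with $|C_{S,j}|=\cO_{V_j^S}$.

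Let $B'$ be the Bousfield--Kan homotopy limit of the $C_S$. In each simplicial degree it is a finite limit of quasi-coherent algebras, so it is a strict system under $B$. Simplicial rings are Kan complexes, so $|B'_j|$ is the limit of the $|C_{S,j}|$ in connective algebras. Limits of derived systems are computed at each $j$ separately. Thus $|B'|=\lim_S|C_S|$, and the maps $V^S\to V_j^S\to X$ give maps of systems
\[\cA\longrightarrow|B'|\longrightarrow(\cO_{J_N(V)})_j.\]
Composing with the section of $J_N(V)$ gives \eqref{Retract}.

\emph{Iteration.} Start with the given $B$, apply the construction again to $\rho\colon|B'|\to\cA$, and so on. The realization of $B\to B'\to B''\to\cdots$ is interleaved with the constant sequence $\cA$. Realization commutes with filtered colimits, so the colimit $B^\infty$ satisfies $|B^\infty|\simeq\cA$ under $|B|$. Take $Y'_j=(\Spec_{Q_j}B^\infty_{j,0},B^\infty_j)$.
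\end{proof}

Let $\Phi\colon\mathcal C\to\cD$ be a functor of $\infty$-categories. For $Y\in\mathcal C$ and a map $X\to\Phi Y$, let $\Mod(X/Y)$ be the fibre of $\mathcal C_{/Y}\to\cD_{/\Phi Y}$ over that map. The following is a variant of Hinich's key lemma \cite[1.3.6]{Hi}.

\begin{lemma}\label{Criterion}
Suppose that $\mathcal C$ has a final object preserved by $\Phi$, and that every $\Mod(X/Y)$ is weakly contractible. Then $\Phi$ is the localization at the class $\mathcal W$ of maps that it inverts.
\end{lemma}
\begin{proof}
For a chain $\sigma=(X_0\to\dots\to X_n)$ in $\cD$, let $\mathcal C_\sigma$ be the $\infty$-category of its lifts $Y_0\to\dots\to Y_n$. For $n=0$ this is $\Mod(X_0/*)$. For $n>0$, forgetting $Y_0$ is a cocartesian fibration with fibres $\Mod(X_0/Y_1)$. By induction every $\mathcal C_\sigma$ is weakly contractible. Hence
\[\mathrm{Fun}([n],\mathcal C)^{\mathcal W}\longrightarrow\mathrm{Fun}([n],\cD)^{\simeq}\]
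is a weak homotopy equivalence for every $n$. So the Rezk nerve of $(\mathcal C,\mathcal W)$ is the complete Segal space of $\cD$. By \cite[Thm.~3.8]{MG}, the complete Segal space generated by the Rezk nerve is that of the localization.
\end{proof}

\begin{theorem}\label{Main}
Let $k$ be any commutative ring. Each of the following realization functors is the localization at the weak equivalences:
\begin{enumerate}
\item from strict stacks with admissible realization to admissible derived stacks;
\item from strict stacks with truncated realization to truncated geometric derived stacks;
\item from strict schemes to geometric derived schemes.
\end{enumerate}
\end{theorem}
\begin{proof}
We apply Lemma \ref{Criterion}, the final object being $\Spec k$. By iterated subdivision, every homotopy class of maps from a sphere to a simplicial set is represented on the nerve of a finite poset. So it suffices to show that every functor $K\to\Mod(X/Y)$ from a finite poset receives a natural transformation from a functor that extends to $K^\triangleright$, the poset with a greatest element $\infty$ added. The case $K=\emptyset$ gives non-emptiness.

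Such a functor gives a diagram $Y_j=(Q_j,B_j)$ on $K^\triangleright$ with $Y_\infty=Y$, and a cone $X\to|Y_j|$. Choose $X\to P$ by Theorem \ref{Embedding}. Let $Y_j\times P$ be the strict stack obtained by pulling $B_j$ back to $Q_j\times_kP$. Since $P$ is flat over $k$, its realization is $|Y_j|\times P$. The maps $X\to|Y_j|\times P$ are affine, because $X\to P$ and the diagonal of $|Y_j|$ are.

Proposition \ref{Strictify} applies to this cone. Indeed, if its first hypothesis fails we are in case (1) of the theorem. Then all $|Y_j|$ are well stabilized, and $P$ has the same stabilizers as $X$ at the points of $X$, so the second hypothesis holds.

We obtain $Y'_\bullet\to Y_\bullet\times P\to Y_\bullet$, where $|Y'_\bullet|$ is the constant diagram $X$ over $|Y_\bullet|$. In case (3) the $Y'_j$ are strict schemes. Thus $Y'_\bullet$ is a functor $K^\triangleright\to\Mod(X/Y)$ whose restriction to $K$ maps to the given one.
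\end{proof}

\begin{remark}\label{DG}
If $\QQ\subseteq k$, strict algebras may be taken to be connective commutative dg algebras. Only case (1) of Proposition \ref{Strictify} is then needed, and all $U_j^S$ are affine. Lemma \ref{Rectify} becomes rectification of diagrams in the left proper combinatorial model category of such dg algebras \cite[1.3.4.25]{HA}. In the Bousfield--Kan formula, the power of $C$ by a finite simplicial set $L$ is $\tau_{\geq0}(\Omega(L)\otimes_\QQ C)$, where $\Omega(L)$ is the algebra of polynomial forms. Nothing else changes.
\end{remark}

We now show that the condition on stabilizers cannot be weakened. Let $\varphi\colon B\Ga\to B\Ga$ be induced by $x\mapsto x^p$ in characteristic $p$. The groups $H^n(B\mathbb G_{a,\mathbb F_p},\cO)$ are all non-zero \cite[I.4.27]{Ja}. Fix a non-zero class $\gamma_n$ in each.

\begin{lemma}\label{Survive}
Let $\kappa$ be a field of characteristic $p$. Let $E$ be a connective module on $B\mathbb G_{a,\kappa}$, with a map $E\to\cO$ that is onto on $\pi_0$. For every $n$ there is $r$ such that $(\varphi^r)^*\gamma_n$ has non-zero image in $\Ext^n(E,\cO)$.
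\end{lemma}
\begin{proof}
We may replace $E$ by $\tau_{\leq n}E$. Being bounded, this is represented by a complex of representations \cite[Thm.~C.1]{HNR}. Some finite-dimensional subrepresentation $F$ of its $0$-cycles maps onto $\cO$. It suffices to show that the class survives in $H^n(B\Ga,F^\vee)$.

A linear form on $F^\vee$ that is $1$ on $1\in\cO\subseteq F^\vee$ gives an equivariant map $F^\vee\to\kappa[x]$ with $1\mapsto1$. Its image lies in the space $M_r$ of polynomials of degree $<p^r$ for some $r$. The restriction of $M_r$ to the kernel of $x\mapsto x^{p^r}$ is the regular representation. Hence $\cO\to R\varphi^r_*M_r$ is an equivalence. This says that the composite
\[H^n(B\Ga,\cO)\xrightarrow{(\varphi^r)^*}H^n(B\Ga,\cO)\longrightarrow H^n(B\Ga,M_r)\]
is an isomorphism.
\end{proof}

\begin{theorem}\label{Sharp}
Let $Z$ be a classical noetherian geometric stack. Every geometric derived stack with truncation $Z$ is the realization of a strict stack if and only if $Z$ is well stabilized.
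\end{theorem}
\begin{proof}
Sufficiency is part of Theorem \ref{Main}. Conversely, suppose that there is a representable map $b\colon B\mathbb G_{a,\kappa}\to Z$ with $\kappa$ of characteristic $p$. Choose $e$ so that $Rb_*\cO$ lies in degrees $\geq-e$.

Consider tuples $(\kappa_0,P_0,F_0,h,\psi)$ consisting of a finitely generated field $\kappa_0$ of characteristic $p$, an algebraic stack $P_0$ of finite presentation over $\ZZ$, a coherent sheaf $F_0$ on it, a map $h\colon B\mathbb G_{a,\kappa_0}\to P_0$, and a map $\psi\colon Lh^*F_0\to\cO$ that is onto on $\pi_0$. Up to isomorphism there are countably many of them. List them by the integers $n\geq e+2$. By Lemma \ref{Survive} there is $c_n\in H^n(B\mathbb G_{a,\mathbb F_p},\cO)$ with $c_n\circ\psi\neq0$ for the $n$-th tuple. This remains true after any extension of $\kappa_0$.

View $c_n$ as a map $\cO_Z\to Rb_*\cO[n]$, and put
\[M=\fib\Big(\cO_Z\xrightarrow{(c_n)}\prod_{n\geq e+2}Rb_*\cO[n]\Big),\qquad X=\Spec_Z(\cO_Z\oplus M[1]),\]
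with the trivial square-zero multiplication. The connectivity of the factors tends to infinity, so the product equals the sum and is $2$-connective. Hence $M$ is connective, $\pi_0M=\cO_Z$, and $t_0X=Z$.

Suppose that $X\simeq|(P,A)|$, and let $i\colon Z\to P$ be the closed immersion. Then $\tau_{\geq1}|A|\simeq i_*M[1]$. So the sheaf $F$ of $1$-cycles in the normalized complex of $A$ has a map to $i_*M$ that is onto on $\pi_0$. By adjunction we get a map $L(ib)^*F\to\cO$, onto on $\pi_0$, whose composite with every $c_n$ is zero.

By (R) there is an affine map $u\colon P\to P_0$ with $P_0$ of finite presentation over $\ZZ$. Put $h=uib$. For a large enough coherent $F_0\subseteq u_*F$, the composite
\[\psi\colon Lh^*F_0\longrightarrow L(ib)^*F\longrightarrow\cO\]
is still onto on $\pi_0$, and $c_n\circ\psi=0$ for all $n$. But $h$ and $\psi$ are defined over a finitely generated subfield of $\kappa$, so they come from a tuple in our list. This is a contradiction.
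\end{proof}

\begin{remark}\label{Elliptic}
The condition on the diagonal cannot simply be dropped, even in characteristic $0$. Let $Z$ be the classifying stack of an elliptic curve over a field. Every coherent sheaf on $Z$ is trivial, and the descent spectral sequence gives $H^1(Z,\cO)=0$ and a class $0\ne c\in H^2(Z,\cO)$. Define $X$ as above from $M=\fib(c\colon\cO\to\cO[2])$.

Suppose that $X\simeq|(P,A)|$, with $P$ merely quasi-compact and quasi-separated. As above, a surjection of sheaves $F\to i_*\cO$ kills $c$. So $i_*c$ is a product of two $\Ext^1$ classes, and $c$ dies in $H^2(P,G)$ for a sheaf $G\supseteq i_*\cO$. By (R), and because $Z$ is of finite type, we can push forward to a noetherian stack in which $Z$ is still closed. There we can take $G$ coherent. By the Artin--Rees lemma we can further assume that $G$ is killed by a power of the ideal of $Z$. Then $G/i_*\cO$ is an iterated extension of copies of $i_*\cO$, so it has no $H^1$. Hence $c$ cannot die in $H^2(P,G)$, a contradiction.
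\end{remark}

\section{Manifolds and categories of stacks}

\begin{definition}
Let $k$ be noetherian. A strict scheme $(P,A)$ is a \textbf{strict manifold} if $P$ is smooth and quasi-projective over $k$ and, locally on $P$, the $A_n$ are polynomial algebras on finite sets of variables preserved by the degeneracies.

A derived scheme is \textbf{almost of finite type} if its truncation is of finite type over $k$ and its homotopy sheaves are coherent. It is \textbf{quasi-projective} if, in addition, it has a closed immersion into a smooth quasi-projective $k$-scheme.
\end{definition}

Realizations of strict manifolds are quasi-projective. In the setting of Remark \ref{DG} we require instead that $A$ be locally free as a graded algebra, with finitely many generators in each degree. Over a field these are the dg manifolds of \cite{BKS}.

\begin{theorem}\label{Manifolds}
For noetherian $k$, realization identifies the localization of strict manifolds at the weak equivalences with the $\infty$-category of quasi-projective derived schemes.
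\end{theorem}
\begin{proof}
Repeat the proof of Theorem \ref{Main}, with $P$ smooth and quasi-projective. Denote the manifolds $Y_j\times P$ now by $(Q_j,B_j)$. Proposition \ref{Strictify} gives a map of strict systems $B\to A$ with $|A_j|=\cO_X$. It remains to factor it as $B\to C\to A$, where the $C_j$ define manifolds and $C\to A$ is a weak equivalence. We kill cycles as in \cite{CFK}, for the whole diagram at once.

For each $l$ choose a vector bundle $E_l$ on $Q_l$ and a map $E_l\to A_{l,0}$ whose image generates the algebra $\pi_0A_l$. Put
\[C^0_j=B_j\otimes\Sym\Big(\bigoplus_{l\geq j}E_l|_{Q_j}\Big).\]
Suppose that the cofibres of $C^{n-1}_l\to A_l$ have no homotopy below degree $n$. Their $\pi_n$ are coherent modules over $\pi_0C^{n-1}_l$, and are quotients of the sheaves of relative $n$-cycles. Since $Q_l$ is quasi-projective, some vector bundle on $Q_l$ maps to the relative $n$-cycles with image generating this module. For every $j\leq l$, attach the pullback of this bundle to $C_j^{n-1}$ as $n$-cells. This gives a system $C^n\to A$ whose cofibres have no homotopy in degrees $\leq n$.

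The union $C$ is weakly equivalent to $A$. Locally each $C_j$ has finitely many free generators in each degree, and $\Spec C_{j,0}$ is a vector bundle over $Q_j$. So $C_j$ defines a strict manifold.
\end{proof}

\begin{remark}\label{SameWE}
In \cite{BKS} a quasi-isomorphism is called a weak equivalence only if its pullbacks along fibrations from affine dg manifolds are almost affine, meaning that they receive a quasi-isomorphism from an affine dg manifold. This condition is automatic. Such a pullback $Y=(Q,B)$ has affine realization. By Jouanolou's trick there is an affine scheme $J$ that is a torsor under a vector bundle on $Q$. The map $|Y|\to Q$ lifts to $J$. Apply Proposition \ref{Strictify} and the preceding proof to $|Y|\to|Y\times_QJ|$. The result is an affine dg manifold with a quasi-isomorphism to $Y$. So the dg version of Theorem \ref{Manifolds} computes exactly the localization studied in \cite{BKS}.
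\end{remark}

Let $\cD$ be one of the localizations in Theorems \ref{Main} and \ref{Manifolds}. Declare a sieve to be covering if it contains a finite jointly surjective family of smooth maps from affine objects. On schemes this is the \'etale topology, because smooth covers admit \'etale refinements.

\begin{theorem}\label{Stacks}
Restriction identifies stacks on $\cD$ with \'etale stacks on the affine objects of $\cD$, and likewise for hypercomplete stacks. The stack represented by a strict stack $Y$ corresponds to $|Y|$. In particular:
\begin{enumerate}
\item for any $k$, stacks on strict schemes, or on strict stacks with admissible realization, are the stacks on all simplicial $k$-algebras;
\item for noetherian $k$, stacks on strict manifolds are the stacks on simplicial $k$-algebras almost of finite type.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $F$ be a stack on the affine objects. Its right Kan extension $X\mapsto\Map(X,F)$ restricts to $F$. It is a stack, because a covering sieve of $X$ restricts to an \'etale locally surjective monomorphism on affine objects.

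For a stack $G$ on $\cD$, the unit map to the Kan extension of its restriction is an equivalence on affine objects. Every object has an atlas, and its \v Cech nerve consists of affine objects of $\cD$. So the unit is an equivalence everywhere. This equivalence of $\infty$-topoi induces one on hypercompletions. The statement about represented stacks is the full faithfulness in Theorems \ref{Main} and \ref{Manifolds}.
\end{proof}

\begin{thebibliography}{AHHR}
\small
\bibitem[AHHR]{AHHR} J.~Alper, J.~Hall, D.~Halpern-Leistner, D.~Rydh. \emph{Artin algebraization for pairs with applications to the local structure of stacks and Ferrand pushouts.} arXiv:2205.08623.
\bibitem[An]{An} T.~Annala. \emph{On line bundles in derived algebraic geometry.} arXiv:1903.07010.
\bibitem[BKS]{BKS} D.~Borisov, L.~Katzarkov, A.~Sheshmani. \emph{Shifted symplectic structures on derived Quot-stacks I: Differential graded manifolds.} arXiv:1908.03021.
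\bibitem[BM]{BM} L.~Brantner, A.~Mathew. \emph{Deformation theory and partition Lie algebras.} arXiv:1904.07352.
\bibitem[Ca]{Ca} D.~Carchedi. \emph{Derived manifolds as differential graded manifolds.} arXiv:2303.11140.
\bibitem[CFK]{CFK} I.~Ciocan-Fontanine, M.~Kapranov. \emph{Derived Quot schemes.} Ann. Sci. \'Ec. Norm. Sup. 34 (2001), 403--440.
\bibitem[EP]{EP} J.~Eugster, J.~P.~Pridham. \emph{An introduction to derived (algebraic) geometry.} Rend. Mat. Appl. 45 (2024), 1--109.
\bibitem[Ha1]{Ha12} J.~Hall. \emph{Openness of versality via coherent functors.} arXiv:1206.4182.
\bibitem[Ha2]{Ha22} J.~Hall. \emph{Further remarks on derived categories of algebraic stacks.} arXiv:2205.09312.
\bibitem[HNR]{HNR} J.~Hall, A.~Neeman, D.~Rydh. \emph{One positive and two negative results for derived categories of algebraic stacks.} J. Inst. Math. Jussieu 18 (2019).
\bibitem[HR]{HR} J.~Hall, D.~Rydh. \emph{Algebraic groups and compact generation of their derived categories of representations.} arXiv:1405.1890.
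\bibitem[Hi]{Hi} V.~Hinich. \emph{Dwyer--Kan localization revisited.} arXiv:1311.4128.
\bibitem[Ja]{Ja} J.~C.~Jantzen. \emph{Representations of algebraic groups.} 2nd ed., AMS (2003).
\bibitem[HTT]{HTT} J.~Lurie. \emph{Higher topos theory.} Princeton University Press (2009).
\bibitem[HA]{HA} J.~Lurie. \emph{Higher algebra} (2017).
\bibitem[SAG]{SAG} J.~Lurie. \emph{Spectral algebraic geometry} (2018).
\bibitem[Ma]{Ma} A.~Mathew. \emph{The Galois group of a stable homotopy theory.} Adv. Math. 291 (2016).
\bibitem[MG]{MG} A.~Mazel-Gee. \emph{The universality of the Rezk nerve.} arXiv:1510.03150.
\bibitem[MM]{MM} J.~Milnor, J.~Moore. \emph{On the structure of Hopf algebras.} Ann. of Math. 81 (1965), 211--264.
\bibitem[Pr]{Pr} J.~P.~Pridham. \emph{Presenting higher stacks as simplicial schemes.} Adv. Math. 238 (2013).
\bibitem[Ra]{Ra} A.~Raksit. \emph{Hochschild homology and the derived de Rham complex revisited.} arXiv:2007.02576.
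\bibitem[Ry]{Ry} D.~Rydh. \emph{Absolute noetherian approximation of algebraic stacks.} arXiv:2311.09208.
\bibitem[SP]{SP} \emph{The Stacks Project.}
\bibitem[To1]{To06} B.~To\"en. \emph{Champs affines.} Selecta Math. 12 (2006).
\bibitem[To2]{To09} B.~To\"en. \emph{Higher and derived stacks: a global overview.} arXiv:math/0604504.
\bibitem[TV1]{TV} B.~To\"en, G.~Vezzosi. \emph{Algebraic geometry over model categories.} arXiv:math/0110109.
\bibitem[TV2]{HAG2} B.~To\"en, G.~Vezzosi. \emph{Homotopical algebraic geometry II: Geometric stacks and applications.} Mem. Amer. Math. Soc. 193, no.~902 (2008).
\end{thebibliography}

\end{document}
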